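\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Wo}{\mathring{W}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\subjclass[2020]{Primary 35J25, 35B65; Secondary 35J15}
\keywords{Oblique derivative problem, Lipschitz domains, measurable coefficients, $W^2_p$ estimate and solvability, Fredholm index.}

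\title[Oblique derivative problem]{A necessary and sufficient condition for the $W^2_p$ estimate for oblique derivative problems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the oblique derivative problem for non-divergence form elliptic equations in an arbitrary Lipschitz domain. Only the restriction of the coefficient matrix to the hyperplane orthogonal to the oblique vector is required to be VMO. The remaining entries are merely measurable. For every $p\in(1,\infty)$ we prove that the $W^2_p$ estimate holds if and only if the $W^1_p$ estimate holds for the Dirichlet problem for an explicit divergence form operator, and that the two problems have the same index. This extends a theorem of Dong and Li for small Lipschitz constants and small BMO coefficients. We also characterize unique solvability, and show that the resulting ranges of $p$ and the class of coefficients are sharp.
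\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bR^d$, $d\ge2$, be a Lipschitz domain with outer unit normal $n$. We are concerned with the problem
\begin{equation}\label{problem}
\begin{cases}
Lu:=a_{ij}D_{ij}u+a_iD_iu+a_0u=f&\text{in }\Omega,\\
Bu:=b_iD_iu+b_0u=g&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $L$ is uniformly elliptic and $b\cdot n\ge\delta>0$. Our goal is to decide when
\begin{equation}\label{O}
\|u\|_{W^2_p(\Omega)}\le C\big(\|Lu\|_{L_p(\Omega)}+\|Bu\|_{W^{1-1/p}_p(\p\Omega)}+\|u\|_{L_p(\Omega)}\big)
\end{equation}
holds for all $u\in W^2_p(\Omega)$.

For VMO coefficients and $C^{1,1}$ domains, \eqref{O} was obtained by Di Fazio and Palagachev \cite{DP}, following the interior estimate of Chiarenza, Frasca, and Longo \cite{CFL}. In a half space, Kim and Krylov \cite{KK} allowed coefficients which are measurable in the normal variable. For coefficients measurable in one or two variables see also \cite{Dong,DKr}.

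As for the boundary, Lieberman \cite{LieBook} treated $C^{1,\alpha}$ domains with $\alpha>1-1/p$. The result closest to ours is due to Dong and Li \cite[Theorem 2.3]{DL}. They proved \eqref{O} for $b_i,b_0\in C^\alpha$, $\alpha>1-1/p$, provided that the Lipschitz constant of $\Omega$ is at most $\delta^2\epsi_0$ and all the $a_{ij}$ have mean oscillation at most $\delta\theta_0$ at small scales. They flatten the boundary and absorb the resulting singular term by Hardy's inequality, which requires a small Lipschitz constant. For large Lipschitz constants there are results of a different kind. Calder\'on \cite{Cal} and Pipher \cite{Pip} considered harmonic functions with $L_p$ oblique data, and Lieberman \cite{Lie02} proved continuity of the gradient.

In this paper we put no restriction on the Lipschitz constant, and we allow
\[
a_{ij}=\bar a_{ij}+\tfrac12(b_ic_j+b_jc_i),
\]
where $\bar a$ is VMO and \emph{$c$ is any bounded measurable vector field} compatible with ellipticity. Thus, where $b$ points in the $x^d$ direction, the last row and column of $a$ need no regularity in any variable. We show that \eqref{O} is \emph{equivalent} to the $W^1_p$ estimate for the Dirichlet problem for
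\begin{equation}\label{cL}
\cL w:=D_i(A_{ij}D_jw),\qquad A_{ij}:=\bar a_{ij}+b_ic_j.
\end{equation}
The two problems have the same index. Under the usual sign conditions, one is uniquely solvable exactly when the other is.

Consequently, \eqref{O} holds for $p$ near $2$ in every bounded Lipschitz domain, and in the plane this needs no regularity of $a$ at all. For VMO coefficients, the ranges of $p$ found for the Dirichlet problem by Jerison and Kenig \cite{JK} and Shen \cite{Shen} carry over to \eqref{problem}. We also recover the estimate of \cite{DL}, with a Lipschitz threshold that does not depend on $\delta$.

The proof does not flatten the boundary. First, $w=b\cdot Du$ solves $\cL w=\Div(bf)$ up to an error made of Jacobians, which we estimate by the theorem of Coifman, Lions, Meyer, and Semmes \cite{CLMS}. Deriving a divergence form equation for one derivative is a classical device in the plane \cite[Chapter 12]{GT}, also used in \cite{Dong}. Jacobian estimates are used in a similar way for antisymmetric BMO coefficients in \cite{LP}. Second, we prove a Korn type inequality, valid in every Lipschitz domain and for every $p$, which recovers $D^2u$ from $Lu$ and $Dw$. It is a real variable counterpart of the familiar fact that a transversal derivative of a harmonic function controls the others; see \cite{Stein}. Integration along the oblique direction also appears in \cite{Saf,DL}. Third, for the converse and the index, we deform the problem to a model in which the relation between the two operators is exact.

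The results are stated in Section \ref{sec2}, and Section \ref{sec3} contains geometric preliminaries. Sufficiency is proved in Section \ref{sec4}, necessity and the index formula in Section \ref{sec5}, and solvability in Section \ref{sec6}. Section \ref{sec7} deals with the explicit ranges of $p$ and with counterexamples. The Jacobian estimate is proved in the appendix.

\section{Notation and Main Results}\label{sec2}

Throughout, $1<p<\infty$, $x=(x',x^d)$, and repeated indices are summed. We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L_p(\Omega)$ and $W^k_p(\Omega)$. The closure of $C_c^\infty(\Omega)$ in $W^1_p(\Omega)$ is $\Wo^1_p(\Omega)$, and $W^{-1}_p(\Omega)$ is the dual of $\Wo^1_{p'}(\Omega)$. The trace space $W^{1-1/p}_p(\p\Omega)$ carries the quotient norm from $W^1_p(\Omega)$. We set
\[
a:D^2u=a_{ij}D_{ij}u,\qquad (b\odot c)_{ij}=\tfrac12(b_ic_j+b_jc_i).
\]
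The average of $m$ over $E$ is $(m)_E$, and
\[
\omega_m(r):=\sup_{x\in\overline\Omega,\ 0<s\le r}\ \fint_{\Omega\cap B_s(x)}|m-(m)_{\Omega\cap B_s(x)}|\,dy .
\]
We say that $m\in\mathrm{VMO}$ if $\omega_m(r)\to0$ as $r\to0$.

\begin{definition}
A domain $\Omega$, bounded or not, is Lipschitz with constants $(M,R_0)$ if for each $x_0\in\p\Omega$ there are orthonormal coordinates and an $M$-Lipschitz function $\psi_0$ on $\bR^{d-1}$ such that $\Omega\cap B_{R_0}(x_0)=\{x^d>\psi_0(x')\}\cap B_{R_0}(x_0)$.
\end{definition}

Fix $\nu,\delta\in(0,1]$. We regard the coefficients of $B$ as functions on $\overline\Omega$. The field $b=(b_1,\dots,b_d)$ may vanish away from $\p\Omega$.

\begin{assumption}\label{assB}
The functions $b_0,\dots,b_d\in W^1_{p,\mathrm{loc}}(\Omega)$ are bounded and uniformly continuous on $\overline\Omega$, $|b|\le\nu^{-1}$, and $b\cdot n\ge\delta$ a.e.\ on $\p\Omega$. For every $\epsi>0$ there is $K_\epsi$ such that
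\begin{equation}\label{mult}
\|vDb_i\|_p\le\epsi\|Dv\|_p+K_\epsi\|v\|_p,\qquad v\in W^1_p(\Omega),\quad 0\le i\le d.
\end{equation}
\end{assumption}

\begin{assumption}\label{assL}
The coefficients of $L$ are measurable, $|a_i|,|a_0|\le K$, and
\[
a=\bar a+b\odot c,
\]
where $|c|\le\nu^{-1}$ and $a,\bar a$ are symmetric with eigenvalues in $[\nu,\nu^{-1}]$.
\end{assumption}

The symmetric part of the matrix $A$ in \eqref{cL} is $a$, so $\cL$ is uniformly elliptic. By the \emph{Dirichlet estimate} with constants $N_0\ge1$ and $N_1\ge0$ we mean
\begin{equation}\label{D}
\|Dw\|_p\le N_0\|F\|_p+N_1\|w\|_p\quad\text{whenever } w\in\Wo^1_p(\Omega),\ \cL w=\Div F .
\end{equation}
The letter $N$ denotes constants depending only on $d,p,\nu,M$. Constants denoted by $C$ may also depend on the other data.

\begin{theorem}[$W^2_p$ estimate]\label{thm1}
There is $\theta_0=\theta_0(d,p,\nu,M)>0$ with the following property. Let $\Omega$ be a Lipschitz domain, bounded or not, and let Assumptions \ref{assB} and \ref{assL} hold. If \eqref{D} holds and $\omega_{\bar a}(r_0)\le\delta\theta_0/N_0$ for some $r_0>0$, then \eqref{O} holds for all $u\in W^2_p(\Omega)$. The constant depends only on $d,p,\nu,\delta,M,R_0,r_0,N_0,N_1,K,\|b_0\|_\infty$, the numbers $K_\epsi$, and the modulus of continuity of $b$.
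\end{theorem}

For bounded $\Omega$, consider
\[
\cO=(L,B):W^2_p(\Omega)\to L_p(\Omega)\times W^{1-1/p}_p(\p\Omega),\qquad
\cD=\cL:\Wo^1_p(\Omega)\to W^{-1}_p(\Omega).
\]
We write $\Phi_+$ for the class of bounded operators with closed range and finite dimensional kernel. Their index lies in $\mathbb Z\cup\{-\infty\}$. By Rellich's theorem, \eqref{O} is equivalent to $\cO\in\Phi_+$, and \eqref{D} holds with some constants if and only if $\cD\in\Phi_+$. Here is our main result.

\begin{theorem}[Necessary and sufficient condition]\label{thm2}
Let $\Omega$ be a bounded Lipschitz domain, and let Assumptions \ref{assB} and \ref{assL} hold with $\bar a\in\mathrm{VMO}$. Then \eqref{O} holds if and only if \eqref{D} holds with some constants. In that case
\[
\operatorname{ind}\cO=\operatorname{ind}\cD .
\]
\end{theorem}

For solvability we assume
\begin{equation}\label{sign}
a_0\le0\ \text{in }\Omega,\qquad b_0\ge0\ \text{on }\p\Omega,\qquad a_0\not\equiv0\ \text{ or }\ b_0|_{\p\Omega}\not\equiv0 .
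\end{equation}

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, assume \eqref{sign}. Then \eqref{problem} has a unique solution in $W^2_p(\Omega)$ for all $f\in L_p(\Omega)$ and $g\in W^{1-1/p}_p(\p\Omega)$ if and only if $\cD$ is an isomorphism.
\end{theorem}

Known results on the Dirichlet problem now give explicit statements. Put $p_d=3$ for $d\ge3$ and $p_2=4$.

\begin{corollary}\label{cor}
Let Assumptions \ref{assB} and \ref{assL} hold. Then \eqref{O} holds in each of the following cases, where $\Omega$ is a bounded Lipschitz domain in \textup{(i)--(iv)}.
\begin{enumerate}[\upshape(i)]
\item $|p-2|<\epsi(d,\nu,\Omega)$, $\omega_{\bar a}(r_0)\le\delta\theta(d,p,\nu,\Omega)$ for some $r_0>0$, and $c$ is arbitrary.
\item $d=2$, $|p-2|<\epsi(\nu,\delta,\Omega)$, and $a=\bar a$ is merely measurable.
\item $a=\bar a\in\mathrm{VMO}$ and $p_d'-\epsi<p<p_d+\epsi$, where $\epsi=\epsi(d,\nu,\Omega)$.
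\item $a=\bar a\in\mathrm{VMO}$, $\Omega$ is convex or $C^1$, and $1<p<\infty$.
\item $\Omega$ is bounded or not, $1<p<\infty$, $M\le\epsi_0(d,p,\nu)$, $a=\bar a$, and $\omega_a(r_0)\le\delta\theta(d,p,\nu)$ for some $r_0>0$.
\end{enumerate}
If $\bar a\in\mathrm{VMO}$ and \eqref{sign} holds, then \eqref{problem} is uniquely solvable in cases \textup{(i)}, \textup{(iii)}, and \textup{(iv)}.
\end{corollary}

The next theorem shows that these statements are sharp. In its last two parts, $\Omega_*$ is a smooth bounded domain with $\Omega_*\cap B_1=\{x^d>0\}\cap B_1$, $b_0=0$, and $b$ is a smooth extension of $n$ which equals $-e_d$ in $\Omega_*\cap B_{1/2}$. Let
\[
\cV:=\{sI+e_d\odot\xi:\ s\in\bR,\ \xi\in\bR^d\}.
\]

\begin{theorem}\label{thm4}
\begin{enumerate}[\upshape(i)]
\item If $p\notin[p_d',p_d]$, there is a bounded Lipschitz domain in which \eqref{O} fails for $L=\Delta$ and every $B$ satisfying Assumption \ref{assB}.
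\item If $p\ne2$, then \eqref{O} fails in $\Omega_*$ for some $L$ satisfying Assumption \ref{assL} with $\bar a=I$ and some $\nu>0$.
\item Let $p=2$ and let $E\notin\cV$ be a symmetric matrix. Then \eqref{O} fails in $\Omega_*$ for some bounded, measurable, uniformly elliptic $a$ with values in $\cV+\bR E$ and with $a=I$ outside $B_{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Where $b\ne0$, the identity $a=\bar a+b\odot c$ says that the quadratic forms of $a$ and $\bar a$ agree on $b^\perp$. One may also divide $L$ by any measurable function lying between two positive constants. So where $b=-e_d$, only the ratios $a_{ij}/a_{11}$ with $i,j<d$ need be VMO. In particular, Corollary \ref{cor}(i) gives the $W^2_2$ estimate for all $a$ as in Theorem \ref{thm4}(iii) with values in $\cV$. Hence $\cV$ is a maximal linear space with this property.

When $c=0$, the operator $\cD$ does not involve $B$. Neither the validity of \eqref{O} nor the index then depends on the boundary operator.
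\end{remark}

\begin{remark}\label{remb}
Condition \eqref{mult} is a Sobolev multiplier condition; see \cite{MS}. It holds for the Whitney extension of $b_i\in C^\alpha(\p\Omega)$ when $1-1/p<\alpha\le1$. Indeed, let $\rho$ be the distance to $\p\Omega$ and $s=(1-\alpha)p<1$. Then $|Db_i|^p\le C\rho^{-s}$, and the one-dimensional Sobolev inequality on vertical segments in the boundary charts gives
\[
\int_{\Omega\cap\{\rho<t\}}\rho^{-s}|v|^p\,dx\le Ct^{1-s}\|v\|_{1,p}^p\qquad\text{for small }t.
\]
Thus, after normalizing $|b|=1$ on $\p\Omega$, Corollary \ref{cor}(v) contains \cite[Theorem 2.3]{DL}. For VMO coefficients, Theorem \ref{thm3} also removes the extra condition $\alpha>1-1/d$ from \cite[Theorem 2.4]{DL}.

If $p>d$ and $\Omega$ is bounded, \eqref{mult} just says $b_i\in W^1_p(\Omega)$. Applying $B$ to affine functions shows that this regularity is needed for $\cO$ to be defined. We do not treat discontinuous fields $b$, which are mentioned for $p<d$ in \cite[Remark 2.5]{DL}.
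\end{remark}

We will use that $\bar a$ extends to $\bR^d$ with the same ellipticity and with mean oscillation at most $N\omega_{\bar a}(Nr)+Cr$ on balls of small radius $r$. To obtain the extension, compose $\bar a$ with the reflections
\begin{equation}\label{refl}
(x',x^d)\mapsto(x',2\psi_0(x')-x^d)
\end{equation}
and glue the results with one another and with $I$ by a partition of unity.

\section{Adapted Coordinates and Smooth Approximation}\label{sec3}

This section uses only that $b$ is uniformly continuous, $|b|\le\nu^{-1}$, and $b\cdot n\ge\delta$. Facts of this kind are well known; see \cite{HMT}.

\begin{lemma}\label{chart}
There is $R_1>0$ such that the following holds for every $x_0\in\p\Omega$. Put $\kappa=\delta/(2|b(x_0)|)$ and choose coordinates with $e_d=-b(x_0)/|b(x_0)|$. Then $\Omega$ agrees in $B_{R_1}(x_0)$ with a set $G=\{x^d>\psi(x')\}$, where $\psi$ is Lipschitz on $\bR^{d-1}$ and $1+\|D\psi\|_\infty^2\le\kappa^{-2}$.
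\end{lemma}

\begin{proof}
In the original chart let $\varrho=x^d-\psi_0(x')$. Then $D\varrho=-|D\varrho|\,n(x',\psi_0(x'))$ and $|D\varrho|\ge1$. Near $x_0$ we have $b(x_0)\cdot n\ge3\delta/4$. Hence $\xi\cdot D\varrho\ge\delta/4$ a.e.\ in a ball of fixed radius about $x_0$, whenever $|\xi+b(x_0)|\le\delta/2$. By mollification, $\varrho$ increases at rate at least $\delta/4$ along every segment in this ball with such a direction $\xi$. These directions fill the cone with axis $-b(x_0)$ and half-angle $\arcsin\kappa$. So in a smaller ball $\{\varrho>0\}$ is the region above a graph in the new coordinates, whose chords have slope at most $(\kappa^{-2}-1)^{1/2}$. Extend the graph with the same Lipschitz constant.
\end{proof}

Let $\rho$ be the signed distance to $\p\Omega$, positive in $\Omega$, and let $\rho_\epsi=\rho*\eta_\epsi$, where $\eta_\epsi$ is a standard mollifier supported in $B_\epsi$. In Lemma \ref{chart} we have $G+B_{\kappa s}(se_d)\subset G$ for $s>0$, and similarly for the exterior with $-e_d$. Therefore $D_d\rho\ge\kappa$, that is, $-b(x_0)\cdot D\rho\ge\delta/2$, a.e.\ in $B_{R_1/2}(x_0)$. By the continuity of $b$ there is $t_0>0$ such that, on $\Sigma:=\{0\le\rho\le t_0\}$,
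\begin{equation}\label{trans}
-\tilde b\cdot D\rho_\epsi\ge\delta/4\qquad\text{whenever }|\tilde b-b|\le\delta/12,\quad 0<\epsi\le t_0 .
\end{equation}

Now let $\Omega$ be bounded and put $\Omega_\epsi:=\{\rho_\epsi>2\epsi\}$, so that
\[
\{\rho>3\epsi\}\subset\Omega_\epsi\subset\{\rho>\epsi\}.
\]
In the charts of Lemma \ref{chart}, $D_d\rho_\epsi\ge\kappa\ge\nu\delta/2$ and $|D\rho_\epsi|\le1$. Hence, for small $\epsi$, the sets $\Omega_\epsi$ are smooth with Lipschitz constants $(M,R_0)$ independent of $\epsi$. Every $\tilde b$ as in \eqref{trans} is oblique on $\p\Omega_\epsi$ with constant $\delta/4$. Connectedness will not be needed for these sets.

Finally, fix $\beta\in C_c^\infty(\bR^d;\bR^d)$ with $|\beta-b|\le\delta/12$ on $\overline\Omega$, and let $\Phi_t$ be the flow of $-\beta$. By \eqref{trans} with $\epsi\to0$, $\rho$ increases at rate at least $\delta/4$ along trajectories in $\Sigma$. Thus
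\begin{equation}\label{flow}
\Phi_t(\Omega)\Subset\Omega\qquad\text{for all }t>0 .
\end{equation}
The first and second derivatives of $\Phi_t$ are bounded by $Ce^{C|t|}$.

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We start with a real variable lemma. It says that oscillations at Whitney scale are controlled by the derivative in one transversal direction, up to a small multiple of the full gradient.

\begin{lemma}\label{osc}
Let $G=\{x^d>\psi(x')\}$ with $1+\|D\psi\|_\infty^2\le\kappa^{-2}$, and let $\rho$ be the distance to $\p G$. For $V\in W^1_p(G)$ put $\Lambda_r=\{x\in G:r<\rho\le4r\}$ and
\[
I(V)^p:=\sum_{r\in2^{\mathbb Z}}r^{-p}\fint_{B_r(0)}\int_{\Lambda_r}|V(x+h)-V(x)|^p\,dx\,dh .
\]
Then for every $k\ge4$,
\[
I(V)\le N(p)\big(k^{-1/p}\|DV\|_{L_p(G)}+k\kappa^{-1}\|D_dV\|_{L_p(G)}\big).
\]
\end{lemma}

\begin{proof}
The function $t(x)=x^d-\psi(x')$ is $\kappa^{-1}$-Lipschitz, so $\kappa t\le\rho\le t$ in $G$. Fix $r$. The set $\{x\in G:\rho>r\}$ is invariant under upward translations. It therefore equals $\{\tau>0\}$, where $\tau(x)=x^d-\psi_r(x')$ and $\psi\le\psi_r\le\psi+r/\kappa$. On $\Lambda_r$ we have $0<\tau\le4r/\kappa$. Moreover,
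\begin{equation}\label{heights}
\tau(x)\le t(x+h)\le\tau(x)+2r/\kappa\qquad\text{if }\tau(x)>0,\ |h|\le r .
\end{equation}
The first inequality holds because $x+h-se_d\in G$ for $0\le s<\tau(x)$. The second follows from $t\le\tau+r/\kappa$ and the Lipschitz bound for $t$.

For a function $g$ of one variable and $0<\tau<\ell\le T$,
\[
|g(\tau)|\le\frac1T\int_T^{2T}|g|+\int_\tau^{2T}|g'| .
\]
Hardy's inequality then gives
\[
\|g\|_{L_p(0,\ell)}\le(\ell/T)^{1/p}\|g\|_{L_p(T,2T)}+p\|\tau g'\|_{L_p(0,2T)} .
\]
Apply this on vertical lines to $g=V(\cdot+h)-V$, with $\ell=4r/\kappa$ and $T=kr/\kappa$. In the first term on the right write $g(x)=\int_0^1h\cdot DV(x+sh)\,ds$. Using \eqref{heights} in both terms, we get
\[
r^{-p}\int_{\Lambda_r}|g|^p\le\frac Nk\int_{\{T<t<3T\}}|DV|^p+N\int_{\{0<t<3T\}}(t/r)^p|D_dV|^p .
\]
Average in $h$ and sum in $r$. Each point lies in at most two of the layers $\{T<t<3T\}$, and the sum of $(t/r)^p$ over dyadic $r>\kappa t/(3k)$ is at most $2(3k/\kappa)^p$. The lemma follows.
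\end{proof}

We recall the interior estimate \cite{CFL,KryBook}. There is $\theta_1=\theta_1(d,p,\nu)>0$ such that, if $\omega_{\bar a}(r_0)\le\theta_1$, $B_{2s}(y)\subset\Omega$, and $2s\le r_0$, then
\begin{equation}\label{interior}
\|D^2v\|_{L_p(B_s(y))}\le N\|\bar a:D^2v\|_{L_p(B_{2s}(y))}+Ns^{-2}\|v\|_{L_p(B_{2s}(y))}.
\end{equation}

\begin{lemma}[Korn type inequality]\label{korn}
Let $b$ be as in Section \ref{sec3}, and let $\omega_{\bar a}(r_0)\le\theta_1$. Then for all $u\in W^2_p(\Omega)$,
\begin{equation}\label{korneq}
\|D^2u\|_p\le N\|\bar a:D^2u\|_p+N\delta^{-1}\|(b\cdot D)Du\|_p+C\|u\|_{1,p}.
\end{equation}
\end{lemma}

\begin{proof}
First let $v\in W^2_p(\Omega)$ vanish outside a compact subset of $B_R(x_0)$, where $x_0\in\p\Omega$ and $R\le\min\{R_1/2,r_0\}$. Extend $v$ by zero to the set $G$ of Lemma \ref{chart}, and let $\rho$ and $\Lambda_r$ refer to $G$.

For each dyadic $r$ choose a maximal $r/4$-separated set of points $y$ with $3r/2<\rho(y)\le3r$. The balls $B_{r/4}(y)$ cover $G$. The doubled balls have bounded overlap and satisfy $B_{r/2}(y)\subset\Lambda_r$. If $B_{r/4}(y)$ meets $B_R(x_0)$, then $r<R$ and $B_{r/2}(y)\subset G\cap B_{2R}(x_0)\subset\Omega$. For such a ball, apply \eqref{interior} to $v$ minus an affine function and use Poincar\'e's inequality:
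\begin{align*}
\int_{B_{r/4}(y)}|D^2v|^p\le{}&N\int_{B_{r/2}(y)}|\bar a:D^2v|^p\\
&+Nr^{-p}\fint_{B_r(0)}\int_{B_{r/2}(y)}|Dv(x+h)-Dv(x)|^p\,dx\,dh .
\end{align*}
Summing gives $\|D^2v\|_p\le N\|\bar a:D^2v\|_p+NI(Dv)$. Apply Lemma \ref{osc} with $k=k(d,p,\nu)$ so large that its first term is absorbed. Since $\kappa^{-1}D_d=-2\delta^{-1}b(x_0)\cdot D$, we obtain
\[
\|D^2v\|_p\le N\|\bar a:D^2v\|_p+N\delta^{-1}\|(b(x_0)\cdot D)Dv\|_p .
\]
If $R$ is small in terms of the modulus of continuity of $b$, we may replace $b(x_0)$ by $b$ and absorb the error.

Now take a lattice partition of unity $\{\zeta_j\}$ with supports in balls of radius $R/3$ and with overlap at most $N(d)$. For a ball that meets $\Omega$, either the doubled ball lies in $\Omega$, or the ball lies in $B_R(x_0)$ for some $x_0\in\p\Omega$. Apply \eqref{interior} or the preceding estimate to $\zeta_ju$, and sum the $p$-th powers.
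\end{proof}

Next we derive the equation for $b\cdot Du$.

\begin{lemma}\label{comm}
Let $\theta>0$ and $\omega_{\bar a}(r_0)\le\theta$. For every $u\in W^2_p(\Omega)$ there is a vector field $H$ such that
\[
\cL(b\cdot Du)=\Div\big(b\,(a:D^2u)+H\big),\qquad\|H\|_p\le N\theta\|D^2u\|_p+C\|Du\|_p .
\]
\end{lemma}

\begin{proof}
By \eqref{mult}, $w=b\cdot Du\in W^1_p(\Omega)$ and $D_jw=b_kD_{jk}u+D_jb_kD_ku$. Also, $a:D^2u=\bar a:D^2u+c_jb_kD_{jk}u$. The terms containing both $c$ and $D^2u$ therefore cancel in
\[
A_{ij}D_jw-b_i(a:D^2u)=\bar a_{ij}b_kD_{jk}u-\bar a_{kj}b_iD_{jk}u+A_{ij}D_jb_kD_ku .
\]
Multiply by $D_i\phi$, where $\phi\in C_c^\infty(\Omega)$, integrate, and interchange $i$ and $k$ in the second term. The right-hand side becomes
\[
\int_\Omega\bar a_{ij}b_k\big(D_k(D_ju)D_i\phi-D_i(D_ju)D_k\phi\big)+\int_\Omega A_{ij}D_jb_kD_ku\,D_i\phi .
\]
Since $b$ is uniformly continuous, $\omega_{\bar a_{ij}b_k}(r_1)\le N\theta$ for some $r_1>0$. Use Lemma \ref{jac} for the first integral and \eqref{mult} with $\epsi=\theta$ for the second. The sum is bounded by $(N\theta\|D^2u\|_p+C\|Du\|_p)\|D\phi\|_{p'}$. The Hahn--Banach theorem provides $H$.
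\end{proof}

Note that Lemmas \ref{korn} and \ref{comm} use the ellipticity of $\bar a$ only, not that of $a$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\theta_0\le\theta_1$ and put $\theta=\delta\theta_0/N_0$. Let $f=a:D^2u$ and $w=b\cdot Du$. By \eqref{mult} for $b_0$, there is $\tilde g\in W^1_p(\Omega)$ with $w-\tilde g\in\Wo^1_p(\Omega)$ and
\[
\|f\|_p+\|\tilde g\|_{1,p}\le CJ,\qquad J:=\|Lu\|_p+\|Bu\|_{W^{1-1/p}_p(\p\Omega)}+\|u\|_{1,p}.
\]
By Lemma \ref{comm}, $\cL(w-\tilde g)=\Div(bf+H-AD\tilde g)$. Thus \eqref{D} and \eqref{mult} give
\[
\|(b\cdot D)Du\|_p\le\|Dw\|_p+\|Db_k\,D_ku\|_p\le NN_0\theta\|D^2u\|_p+CJ .
\]
Since $\bar a:D^2u=f-c\cdot(b\cdot D)Du$, Lemma \ref{korn} yields
\[
\|D^2u\|_p\le N\theta_0\|D^2u\|_p+CJ .
\]
Choose $\theta_0$ so that $N\theta_0\le1/2$. The interpolation inequality $\|Du\|_p\le\epsi\|D^2u\|_p+C_\epsi\|u\|_p$ finishes the proof.
\end{proof}

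\section{Proof of Theorem \ref{thm2}}\label{sec5}

We use the stability theorems for semi-Fredholm operators \cite[Chapter IV, \S5]{Kato}: the class $\Phi_+$ and the index are invariant under compact perturbations, and the index is constant along norm continuous paths in $\Phi_+$. Put
\[
X=W^2_p(\Omega),\qquad Y=L_p(\Omega)\times W^1_p(\Omega),\qquad Z=W^{-1}_p(\Omega),
\]
and define $S:X\to Y$ and $T:Y\to Z$ by
\[
Su=(a:D^2u,\ b\cdot Du),\qquad T(f,w)=\cL w-\Div(bf).
\]
No boundary condition is involved here. Lemma \ref{comm} applies with every $\theta>0$, and $X$ is compactly embedded in $W^1_p(\Omega)$. Hence $TS$ is compact.

We construct a right inverse of $T$. Let $\mathbb B\Supset\Omega$ be a ball. With the reflections $\sigma_j$ from \eqref{refl} and a fine partition of unity, the formula
\[
\phi\mapsto\zeta_0\phi+\sum_{j\ge1}\zeta_j(\phi-\phi\circ\sigma_j)
\]
defines a bounded map $\Wo^1_{p'}(\mathbb B)\to\Wo^1_{p'}(\Omega)$ which is the identity on $\Wo^1_{p'}(\Omega)$. Its adjoint extends each $F\in Z$ to an element of $W^{-1}_p(\mathbb B)$. Extend $\bar a$ to a VMO matrix on $\bR^d$. Then $\Div(\bar aD\,\cdot):\Wo^1_p(\mathbb B)\to W^{-1}_p(\mathbb B)$ is an isomorphism \cite{DiF}. Solving in $\mathbb B$ and restricting, we get a bounded linear map $Q:Z\to W^1_p(\Omega)$ with $\Div(\bar aDQF)=F$ in $\Omega$. Set
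\[
RF=(c\cdot DQF,\ QF).
\]
Then $TR=I$.

\begin{lemma}\label{index0}
The operator $\cS:X\times Z\to Y$, $\cS(u,F)=Su+RF$, is Fredholm of index zero.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a model.} Lemma \ref{korn} and \eqref{mult} give $\|u\|_X\le C\|Su\|_Y+C\|u\|_{1,p}$. If $y=Su+RF$, then $F=Ty-TSu$. Hence
\[
\|u\|_X+\|F\|_Z\le C\big(\|y\|_Y+\|TSu\|_Z+\|u\|_{1,p}\big),
\]
and so $\cS\in\Phi_+$. This argument does not use the ellipticity of $a$. It therefore applies to each of the triples
\[
\big((1-t)\bar a+tI,\ (1-t)b+t\beta,\ (1-t)c\big),\qquad0\le t\le1,
\]
with $\beta$ from Section \ref{sec3}. The corresponding operators $S$, $Q$, and $R$ are norm continuous in $t$. Thus we may assume that $\bar a=I$, $b=\beta$, and $c=0$.

\emph{Step 2: an exact commutation relation.} Let $E$ be Stein's extension operator \cite{Stein} and $\Gamma$ the fundamental solution of $\Delta$. Define
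\[
\cK u=\Gamma*\big(2D_i\beta_kD_{ik}Eu+\Delta\beta_kD_kEu\big)\big|_\Omega,\qquad P=\beta\cdot D+\mu,
\]
where $\mu>0$ will be large. Since $\beta\in C_c^\infty$, the Calder\'on--Zygmund theorem shows that $\cK$ is bounded on $W^1_p(\Omega)$. By construction,
\begin{equation}\label{intertwine}
\Delta(P-\cK)u=P\Delta u\quad\text{in the sense of distributions in }\Omega,\qquad u\in W^1_p(\Omega).
\end{equation}
Put $S'u=(\Delta u,(P-\cK)u)$ and $T'(f,w)=\Delta w-Pf$. Then $S'-S$ is compact, $T'S'=0$, and $T'R=I$. In particular $Y=\ker T'\oplus RZ$. It suffices to prove that $S'$ maps $X$ bijectively onto $\ker T'$, because then $(u,F)\mapsto S'u+RF$ is an isomorphism.

\emph{Step 3: inverting $P-\cK$.} By \eqref{flow} we may define on $\Omega$
\[
\cU v=\int_0^\infty e^{-\mu t}\,v\circ\Phi_t\,dt .
\]
For large $\mu$ this operator has norm at most $C/\mu$ on $L_p(\Omega)$ and on $W^1_p(\Omega)$. We have
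\[
\frac d{dt}(e^{-\mu t}v\circ\Phi_t)=-e^{-\mu t}(Pv)\circ\Phi_t=-e^{-\mu t}P(v\circ\Phi_t).
\]
Hence $\cU Pv=P\cU v=v$ for $v\in C^\infty(\overline\Omega)$, and by density for $v\in W^1_p(\Omega)$. Take $\mu$ so large that $\|\cU\cK\|\le1/2$ on $W^1_p(\Omega)$. For each $w\in W^1_p(\Omega)$, the equation $(P-\cK)u=w$ then has exactly one solution in $W^1_p(\Omega)$, namely $u=(I-\cU\cK)^{-1}\cU w$. In particular $S'$ is injective.

\emph{Step 4: surjectivity.} Let $T'(f,w)=0$, and let $u$ be as in Step 3. By \eqref{intertwine}, $h=\Delta u-f\in Z$ satisfies $Ph=0$. Given $\phi\in C_c^\infty(\Omega)$, put $\phi_t=(\phi\circ\Phi_{-t})\det D\Phi_{-t}$ for $t\ge0$. By \eqref{flow}, $\phi_t\in C_c^\infty(\Omega)$. Also, $\p_t\phi_t=\Div(\beta\phi_t)$ and $\|\phi_t\|_{1,p'}\le Ce^{Ct}\|\phi\|_{1,p'}$. Thus $\frac d{dt}\langle h,\phi_t\rangle=\mu\langle h,\phi_t\rangle$. If $\mu>C$, then
\[
\langle h,\phi\rangle=e^{-\mu t}\langle h,\phi_t\rangle\to0\qquad\text{as }t\to\infty .
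\]
Hence $\Delta u=f$, and $u\in W^2_{p,\mathrm{loc}}(\Omega)$. Moreover, $\beta\cdot Du=w+\cK u-\mu u\in W^1_p(\Omega)$, so $(\beta\cdot D)Du\in L_p(\Omega)$. Apply Lemma \ref{korn} in $\Omega_\epsi$ with $\bar a=I$ and $b=\beta$. Its constants do not depend on $\epsi$, so $u\in X$ and $S'u=(f,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\pi(f,w)=(f,w|_{\p\Omega})$ and
\[
\Pi=(\pi,T):Y\to L_p(\Omega)\times W^{1-1/p}_p(\p\Omega)\times Z .
\]
Let $\mathcal E$ be a bounded linear right inverse of the trace, and write $w=\mathcal Eg+w_0$ with $w_0\in\Wo^1_p(\Omega)$. Then
\[
\Pi(f,w)=\big(f,\ g,\ \cD w_0+\cL\mathcal Eg-\Div(bf)\big).
\]
So $\Pi$ equals $I\oplus\cD$ up to composition with isomorphisms. On the other hand,
\[
\Pi\cS(u,F)=(\pi Su+\pi RF,\ TSu+F).
\]
Both $TS$ and $\pi S-\cO$ are compact. Hence $\Pi\cS$ is a compact perturbation of $(u,F)\mapsto(\cO u+\pi RF,F)$, which is $\cO\oplus I$ followed by an isomorphism. By Lemma \ref{index0}, $\cS$ is a compact perturbation of an isomorphism. Therefore $\cO\in\Phi_+$ if and only if $\cD\in\Phi_+$, and the indices agree.
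\end{proof}

\section{Application: Solvability}\label{sec6}

In a general Lipschitz domain, solutions cannot be bootstrapped to $W^2_q$ with $q>d$. We therefore prove that the range of $\cO$ is dense, and deduce uniqueness from the index. The following lemma plays the role of the strong maximum principle.

\begin{lemma}\label{maxp}
Let $\tilde L$ have ellipticity constant $\nu/3$, lower order coefficients bounded by $K$, and $\tilde a_0\le0$. Let $\tilde B=\tilde b\cdot D+\tilde b_0$, where $|\tilde b-b|\le\delta/12$ and $\tilde b_0\ge0$. Suppose that $u\in C^2(\overline{\Omega_\epsi})$, $|\tilde Lu|\le1$ in $\Omega_\epsi$, and $|\tilde Bu|\le1$ on $\p\Omega_\epsi$. Let $m$ be a value of $u$ with $|m|=\max|u|$. Then for each $\Omega'\Subset\Omega$ and all $\epsi<\epsi(\Omega')$,
\begin{equation}\label{control}
\|u-m\|_{L_\gamma(\Omega')}\le C(\Omega').
\end{equation}
Here $\gamma\in(0,1]$, $\epsi(\Omega')$, and $C(\Omega')$ are independent of $u,\tilde L,\tilde B$, and $\epsi$.
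\end{lemma}

\begin{proof}
Let $h=\Lambda(e^{\lambda\rho_{t_0}}-e^{2\lambda t_0})$. By \eqref{trans}, $|D\rho_{t_0}|$ is bounded below on $\Sigma$. So we can choose $\lambda$ and then $\Lambda$ such that
\[
h\le0,\qquad\tilde a_{ij}D_{ij}h+\tilde a_iD_ih\ge2,\qquad\tilde b\cdot Dh\le-2\qquad\text{on }\Sigma .
\]
Let $C_0=\max_\Sigma|h|$. If $|m|\le C_0$, there is nothing to prove. After changing the sign of $u$, we may thus assume $m>C_0$. We claim that $m-u\le C_0$ at some point of $\{\rho\ge t_0\}$.

This is clear unless $m$ is attained in $\Sigma$. In that case let $x$ maximize $u+h$ over $\Sigma\cap\overline{\Omega_\epsi}$. Then $u(x)\ge m-C_0>0$. If $x\in\p\Omega_\epsi$, then at $x$
\[
0\le\tilde b\cdot D(u+h)\le1-\tilde b_0u-2<0 .
\]
If $x\in\Omega_\epsi$ and $\rho(x)<t_0$, then at $x$
\[
0\ge(\tilde a_{ij}D_{ij}+\tilde a_iD_i)(u+h)\ge-1-\tilde a_0u+2>0 .
\]
Both are impossible. So $\rho(x)=t_0$, which proves the claim.

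Now $m-u\ge0$ and $\tilde L(m-u)\le1$. The Krylov--Safonov weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along chains of balls in a fixed connected set containing $\Omega'\cup\{\rho\ge t_0\}$, gives \eqref{control}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\cO$ is an isomorphism, then $\cD$ has index zero by Theorem \ref{thm2}. By the Lax--Milgram theorem, $\cD$ is injective when $p\ge2$ and has dense range when $p\le2$. Hence it is an isomorphism.

Conversely, let $\cD$ be an isomorphism. Then $\cO$ has index zero, so it suffices to solve \eqref{problem} for $f,g\in C^\infty(\bR^d)$ with $|f|,|g|\le1$. Replacing $b_0$ by its positive part, we may assume that $b_0\ge0$ in $\Omega$.

\emph{Step 1: smoothing $B$.} For $0\le i\le d$ put $b_i^k=(b_i*\eta_{\epsi_k})\circ\Phi_{1/k}$, where $\epsi_k\to0$ and $\epsi_k<\operatorname{dist}(\Phi_{1/k}(\Omega),\p\Omega)$. These functions are smooth on $\overline\Omega$ and converge uniformly to $b_i$. They satisfy \eqref{mult} uniformly in $k$. Indeed, $b_i^k$ is an average of functions $b_i\circ\Psi$, where the maps $\Psi=\Phi_{1/k}-h$ are uniformly bi-Lipschitz and send $\Omega$ into $\Omega$. For each of them,
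\[
\|v\,(Db_i)\circ\Psi\|_p\le C\|((Ev)\circ\Psi^{-1})Db_i\|_p\le C\epsi\|v\|_{1,p}+CK_\epsi\|v\|_p .
\]
Define $B^k,L^k,\cO^k,\cD^k$ by replacing $b,b_0,a$ with $b^k,b_0^k,\bar a+b^k\odot c$. For large $k$, \eqref{sign} holds for these operators. Since $\cD^k\to\cD$ in norm, the $\cD^k$ are isomorphisms with uniformly bounded inverses. By Theorems \ref{thm1} and \ref{thm2}, $\cO^k$ satisfies \eqref{O} uniformly in $k$ and has index zero. By Theorem \ref{thm2} and the Lax--Milgram theorem, $\cO^k$ also has index zero on $W^2_2(\Omega)$.

\emph{Step 2: solving in $W^2_2$ for fixed large $k$.} On $\Omega_\epsi$, mollify $\bar a,c,a_i,a_0$ by $\eta_\epsi$ and replace $b_0^k$ by $b_0^k+\epsi$. The new leading matrix differs from $(\bar a+b^k\odot c)*\eta_\epsi$ by $O(\epsi)$, so it is uniformly elliptic. By \cite[Theorem 6.31]{GT}, the resulting smooth problem with data $f,g$ has a solution $u_\epsi\in C^2(\overline{\Omega_\epsi})$. Let $m_\epsi$ be as in Lemma \ref{maxp}.

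The modulus of mean oscillation of $\bar a*\eta_\epsi$ in $\Omega_\epsi$ is at most $C\omega_{\bar a}$ at small scales, by Jensen's inequality and the uniform Lipschitz character of $\Omega_\epsi$. For $p=2$, \eqref{D} holds with $N_0=3/\nu$ and $N_1=0$. Hence Theorem \ref{thm1} gives
\begin{equation}\label{bound}
\|u_\epsi\|_{W^2_2(\Omega_\epsi)}\le C_k(1+|m_\epsi|).
\end{equation}
Bounded sequences of solutions pass to weak limits. In the equation this is because the coefficients converge boundedly a.e. For the boundary condition, the functions
\[
\big(b^k\cdot Du_\epsi+(b_0^k+\epsi)u_\epsi-g\big)1_{\Omega_\epsi}
\]
belong to the weakly closed subspace $\Wo^1_2(\Omega)$, with norms bounded by $C_k(1+|m_\epsi|)$.

Suppose that $|m_\epsi|\to\infty$ along a sequence. By \eqref{bound} and \eqref{control}, $u_\epsi/m_\epsi\to1$ weakly in $W^2_{2,\mathrm{loc}}(\Omega)$. Passing to the limit gives $L^k1=0$ in $\Omega$ and $B^k1=0$ on $\p\Omega$, which contradicts \eqref{sign}. Thus $m_\epsi$ is bounded. Along a subsequence we obtain a number $m^k$ and a solution $u^k\in W^2_2(\Omega)$ of $\cO^ku^k=(f,g)$. They satisfy $|u^k|\le|m^k|$ and \eqref{control}, with $C(\Omega')$ independent of $k$.

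In particular $\cO^k$ has dense range on $W^2_2(\Omega)$, and so it is an isomorphism there. We also have $u^k\in W^2_p(\Omega)$. This is clear for $p\le2$. For $p>2$, $\cO^k$ is injective on $W^2_p(\Omega)$ and has index zero. It therefore provides a solution in $W^2_p(\Omega)$, which must be $u^k$.

\emph{Step 3: letting $k\to\infty$.} By Step 1, $\|u^k\|_{2,p}\le C(1+|m^k|)$. By the uniform version of \eqref{mult}, the functions $B^ku^k-g$ obey the same bound in $\Wo^1_p(\Omega)$. If $|m^k|\to\infty$ along a subsequence, then as in Step 2 we get $L1=0$ and $B1=0$, contrary to \eqref{sign}. Hence $u^k$ is bounded in $W^2_p(\Omega)$, and any weak limit solves \eqref{problem}.
\end{proof}

\section{Ranges of $p$ and Counterexamples}\label{sec7}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For $|p-2|<\epsi(d,\nu,\Omega)$, $\cD$ is an isomorphism for all bounded measurable elliptic $A$, with a bound depending only on $d,\nu,\Omega$. This is Meyers' theorem \cite{Mey}; see \cite{Gro} for Lipschitz domains, and use duality for $p<2$. Apply Theorems \ref{thm1} and \ref{thm3}.

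(ii) On $\Sigma$ we have $|b|\ge\delta/4$. Let $\tau$ be a unit vector orthogonal to $b$ there. Then $a/(a\tau\cdot\tau)=I+b\odot\tilde c$ on $\Sigma$, with $|\tilde c|\le N/\delta$. Put $\tilde c=0$ elsewhere. Let $\zeta$ be a smooth cutoff which equals $1$ near $\p\Omega$ and vanishes in $\Omega\setminus\Sigma$. Apply (i), with the matrix $I+b\odot\tilde c$, to $\zeta u$. To $(1-\zeta)u$ apply the estimate $\|D^2v\|_p\le N\|a:D^2v\|_p$, which holds in the plane for compactly supported $v$, measurable $a$, and $|p-2|<\epsi(\nu)$ \cite{Cam}. The commutators with $\zeta$ are of lower order.

(iii), (iv) Here $c$ can be taken to be $0$, and $\cD$ is an isomorphism in the stated ranges. For (iii) this is \cite[Theorem C]{Shen}; see also \cite[Theorem 1.8]{YYY}. For (iv) see \cite[Corollary 1.11]{YYY}, which builds on \cite{JLW}. Apply Theorems \ref{thm1} and \ref{thm3}.

(v) We use the following case of the results of \cite[Section 8]{DK}. There is $\gamma(d,p,\nu)>0$ such that, if $\Omega$ is Lipschitz with constants $(\gamma,1)$ and $a$ has mean oscillation at most $\gamma$ on balls of radius at most $1$, then
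\[
\sqrt\lambda\|Dw\|_p+\lambda\|w\|_p\le N\big(\sqrt\lambda\|F\|_p+\|f\|_p\big)
\]
whenever $w\in\Wo^1_p(\Omega)$, $\Div(aDw)-\lambda w=\Div F+f$, and $\lambda\ge\lambda_0$. The constants $N,\lambda_0$ depend only on $d,p,\nu$. Extend $a$ to $\bR^d$, dilate, and take $f=-\lambda w$. This gives \eqref{D} with $N_0=N_0(d,p,\nu)$, since the dilation affects only $N_1$. Apply Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We split the variables as $x=(y,z)\in\bR^m\times\bR^{d-m}$, where $m\in\{2,3\}$ and $y=(y',x^d)$. Let
\[
\chi_j(x)=\chi(j^{-1}\log|y|)\,\zeta(z),
\]
where $\chi\in C_c^\infty(-2,-1)$ equals $1$ on an interval and $\zeta\in C_c^\infty(B_{1/4})$ equals $1$ near $0$. If $m=d$, omit $\zeta$. On the support of $\chi_j$ we have $e^{-2j}\le|y|\le e^{-j}$. Hence the $L_p$ norm of $|y|^{-m/p}$ over this set is comparable to $j^{1/p}$.

(i) Let $m=\min\{d,3\}$ and $\Omega=\{|x'|<1,\ -M|y'|<x^d<1\}$. The cone $\{x^d>-M|y'|\}\subset\bR^m$ carries a positive harmonic function which is homogeneous of some degree $\lambda>0$ and vanishes on the boundary. Its Kelvin transform has degree $2-m-\lambda$. As $M$ runs over $(0,\infty)$, $\lambda$ runs over $(0,1)$ if $m=3$ and over $(1/2,1)$ if $m=2$. Since $p\notin[p_d',p_d]$, we can choose $M$ so that one of these two functions, say $W(y)$, has degree $1-m/p$.

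Then $w_j=\chi_jW\in\Wo^1_p(\Omega)$ satisfies $\|Dw_j\|_p\ge C^{-1}j^{1/p}$, $\|w_j\|_p\to0$, and
\[
|y|\,|\Delta w_j|\le C(j^{-1}+|y|^2)|y|^{-m/p}.
\]
On the support of $w_j$ we have $\rho\le|y|$. Hardy's inequality therefore gives
\[
\|\Delta w_j\|_{W^{-1}_p(\Omega)}\le C\|\rho\Delta w_j\|_p\to0 .
\]
So \eqref{D} fails, and by Theorem \ref{thm2} so does \eqref{O}.

For (ii) and (iii) it suffices to find a uniformly elliptic operator $L_y$ in the $y$ variables, with bounded coefficients and no lower order terms, and a solution of $L_yU=0$ with the following properties: $U$ is smooth off the origin, even in $x^d$, homogeneous of degree $2-m/p$, and not affine. Indeed, let $L$ in $B_{1/2}$ be $L_y$ plus any bounded elliptic second order operator in $z$, and let $L=\Delta$ elsewhere. For large $j$, $u_j=\chi_jU$ satisfies $Bu_j=0$ and
\[
\|D^2u_j\|_p\ge C^{-1}j^{1/p},\qquad\|u_j\|_p\to0,\qquad|Lu_j|\le C(j^{-1}+|y|^2)|y|^{-m/p}.
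\]
Thus $\|Lu_j\|_p\to0$, and \eqref{O} fails.

(ii) We use a classical type of example. Let $y=(x^1,x^d)=(r\cos\vartheta,r\sin\vartheta)$ and $\lambda=2-2/p$. Put $l=0$ if $\lambda<1$ and $l=2$ if $\lambda>1$. Then $U=r^\lambda\cos l\vartheta$ solves
\[
sU_{rr}+r^{-1}U_r+r^{-2}U_{\vartheta\vartheta}=0,\qquad s=\frac{l^2-\lambda}{\lambda(\lambda-1)}>0 .
\]
Divide this operator by the coefficient of $D_{11}$ and add $\Delta_z$. The resulting matrix has the form $I+e_d\odot c$.

(iii) Here necessarily $d\ge3$. After a rotation about the $x^d$-axis, a rescaling of $E$, and the addition of an element of $\cV$, we may assume that
\[
E=\operatorname{diag}(\mu_1,\dots,\mu_{d-1},0),\qquad0=\mu_1\le\mu_i\le\mu_2=1 .
\]
For positive $\alpha_1,\alpha_2,\alpha_3$, the diagonal matrix
\[
\alpha_1(I-e_d\odot e_d)+(\alpha_2-\alpha_1)E+\alpha_3e_d\odot e_d\in\cV+\bR E
\]
has entries $\alpha_1,\alpha_2,\alpha_3$ in the positions $1,2,d$. Its other diagonal entries lie between $\alpha_1$ and $\alpha_2$. So with $y=(x^1,x^2,x^d)$, it remains to find a \emph{diagonal} operator $L_y$ in $\bR^3$ with a solution of degree $1/2$ as above.

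For small $\tau>0$ let
\[
H(y)=\sum_{i=1}^3\big(y_i^2+\tau^2|y|^2\big)^{1/2}.
\]
On the set $\{|y|=1,\ |y_l|\ge1/2\}$, direct differentiation gives $1\le H\le C$, $|D_lH|\ge1-C\tau$, and $D_{ll}H\le C\tau$ (no summation). Hence $D_{ll}\sqrt H<0$ there if $\tau$ is small. Let $\xi\ge0$ be smooth, zero on $[0,1/4]$, and positive on $[1/3,1]$. Since $\max_ly_l^2\ge|y|^2/3$, for small $\epsi>0$ the operator
\[
L_1=\sum_{l=1}^3\big(\epsi+\xi(y_l^2/|y|^2)\big)D_{ll}
\]
satisfies $L_1\sqrt H<0$ off the origin.

Put $L_t=(1-t)\Delta+tL_1$ and consider
\[
\mathcal A_t\varphi=|y|^{3/2}L_t\big(|y|^{1/2}\varphi(y/|y|)\big).
\]
This is an elliptic operator on $\mathbb S^2$ with smooth coefficients. By the Krein--Rutman theorem it has a simple principal eigenvalue $\lambda_t$ with a positive eigenfunction. The number $\lambda_t$ is continuous in $t$ and lies between the minimum and the maximum of $\mathcal A_t\varphi/\varphi$ for every smooth $\varphi>0$. Taking $\varphi=1$ gives $\lambda_0=3/4$, and taking $\varphi=\sqrt H$ gives $\lambda_1<0$. So $\lambda_t=0$ for some $t$. The corresponding eigenfunction $\varphi$ is even in $x^d$, because the coefficients are even and the eigenvalue is simple. Take $L_y=L_t$ and $U=|y|^{1/2}\varphi$.
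\end{proof}

\appendix

\section{A Jacobian Estimate in Lipschitz Domains}

Write $J(v,\phi)=D_kv\,D_i\phi-D_iv\,D_k\phi$ for fixed $i,k$. By \cite{CLMS} and the duality of the Hardy space and BMO,
\begin{equation}\label{clms}
\Big|\int_{\bR^d}m\,J(v,\phi)\Big|\le N\|m\|_{\mathrm{BMO}}\|Dv\|_{L_p(\bR^d)}\|D\phi\|_{L_{p'}(\bR^d)}
\end{equation}
for bounded $m$, $v\in W^1_p(\bR^d)$, and $\phi\in W^1_{p'}(\bR^d)$. We need a localized version.

\begin{lemma}\label{jac}
Let $m\in L_\infty(\Omega)$ and $\omega_m(r_1)\le\theta$. For $v\in W^1_p(\Omega)$ and $\phi\in C_c^\infty(\Omega)$,
\[
\Big|\int_\Omega m\,J(v,\phi)\Big|\le N\theta\big(\|Dv\|_p+C\|v\|_p\big)\|D\phi\|_{p'},
\]
where $C$ depends only on $d,M,R_0,r_1$.
\end{lemma}

\begin{proof}
Let $R$ be a small multiple, depending on $d$ and $M$, of $\min\{r_1,R_0\}$. Take a lattice partition of unity $\{\zeta_j\}$ with supports in balls $B^j$ of radius $R$, and consider the balls that meet $\Omega$.

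The set $B^j\cap\Omega$ lies in a domain $U_j\subset\Omega$ of diameter at most $NR$, which is either a ball or a coordinate cylinder cut by the boundary graph. After rescaling, its Lipschitz character depends only on $d$ and $M$. The mean oscillation of $m$ on cubes in $U_j$ is at most $N\theta$. By Jones' extension theorem \cite{Jones} and truncation, there is $m_j\in L_\infty(\bR^d)$ with $m_j=m$ on $U_j$ and $\|m_j\|_{\mathrm{BMO}}\le N\theta$.

Extend $\zeta_jv$, by zero or by the reflection \eqref{refl}, to $v_j\in W^1_p(\bR^d)$. Then $v_j=\zeta_jv$ in $\Omega$, $\|Dv_j\|_{L_p(\bR^d)}\le N\|D(\zeta_jv)\|_p$, and $v_j$ is supported in a concentric ball $\tilde B^j$ of radius $NR$. Extend $\phi$ by zero and let $\phi_j=\xi_j(\phi-(\phi)_{2\tilde B^j})$, where $\xi_j\in C_c^\infty(2\tilde B^j)$ is a standard cutoff equal to $1$ on $\tilde B^j$. Then $J(v_j,\phi_j)=J(\zeta_jv,\phi)1_\Omega$, and this function vanishes outside $U_j$. By \eqref{clms} and Poincar\'e's inequality,
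\[
\Big|\int_\Omega m\,J(\zeta_jv,\phi)\Big|\le N\theta\|D(\zeta_jv)\|_p\|D\phi\|_{L_{p'}(2\tilde B^j)} .
\]
Sum over $j$, using H\"older's inequality and the bounded overlap of the balls $2\tilde B^j$.
\end{proof}

\end{document}
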